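\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[margin=1.03in]{geometry}

\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
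\newcommand{\cP}{\mathcal P}

\title[Central symmetry and uneven orthogonal partitions]{Centrally Symmetric Bodies and Sharp Counterexamples for Uneven Orthogonal Mass Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52A37; Secondary 52A10, 52A38, 44A12.}
\keywords{mass partitions, orthogonal partitions, Gr\"unbaum's conjecture, central symmetry, $s$-concave measures}

\begin{document}

\begin{abstract}
A conjecture of Gr\"unbaum states that, for each $0\le t\le1/4$, a planar convex body of area one can be cut by two perpendicular lines into consecutive pieces of areas $t,t,1/2-t,1/2-t$. Mart\'inez-Sandoval recently showed that the analogue for measures is false, using a different perturbation of the Gaussian for each $0<t<1/4$.

We prove Gr\"unbaum's conjecture for every centrally symmetric convex body. This is sharp in Borell's scale: uniform measures on convex bodies are $1/2$-concave, and we construct centrally symmetric $s$-concave counterexamples for every $s<1/2$. Moreover, a single measure, which can be taken as close to the Gaussian as desired, fails for all but finitely many $t$ in any given compact subinterval of $(0,1/4)$. No measure fails on the whole open interval. For convex bodies without symmetry, we prove the conjecture when $t$ is near either endpoint, and for all $t$ when the diameter is at least four times the width.
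\end{abstract}

\maketitle

\section{Introduction}

\subsection{Literature overview}
Any continuous mass in the plane can be split into four equal parts by two perpendicular lines \cite{Grunbaum1960}. This fact is one of the starting points of the theory of mass partitions, which is surveyed by Rold\'an-Pensado and Sober\'on \cite{RoldanSoberon2022}. Its extensions to higher dimensions have seen much recent activity. Sober\'on found a perturbed Gaussian in $\R^4$ with no equipartition by four hyperplanes \cite{Soberon2026}, and Musin studied orthogonal partitions of measures and of simplices \cite{Musin2026,MusinSimplex2026}.

Here we stay in the plane and let the parts be unequal. A Borel probability measure $\mu$ on $\R^2$ is \emph{line-null} if every line has mass zero. We call $t\in[0,1/4]$ an \emph{admissible target} for $\mu$ if some pair of perpendicular lines determines four regions with masses
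\[
 t,\quad t,\quad \frac12-t,\quad \frac12-t
\]
in cyclic order, and we write $T(\mu)$ for the set of admissible targets. The target $1/4$ is always admissible, and $0$ is admissible by convention. For a convex body $K$, the set $T(K)$ refers to normalized area on $K$. The following conjecture of Gr\"unbaum was recorded by B\'ar\'any \cite{Barany2010}.

\begin{problem}[Gr\"unbaum]\label{q:grunbaum}
Is $T(K)=[0,1/4]$ for every planar convex body $K$?
\end{problem}

Arocha, Jer\'onimo-Castro, Montejano and Rold\'an-Pensado \cite{ArochaEtAl2010} gave an affirmative answer for elongated bodies. They require the ratio of diameter to minimum width to be at least $\sqrt{37}$ in general, and at least $3$ when $K$ is centrally symmetric. For a variant on the sphere, see \cite{Blagojevic2013}.

The work closest to ours is that of Mart\'inez-Sandoval \cite{Martinez2026}, who proved two theorems on the effect of symmetry. On the negative side, for each $0<t<1/4$ there is a smooth, centrally symmetric, strongly log-concave density, arbitrarily $C^2$-close to the Gaussian, for which $t$ is not admissible \cite[Theorem~1.4]{Martinez2026}. This confirmed a conjecture of B\'ar\'any. On the positive side, $T(\mu)=[0,1/4]$ whenever the line-null measure $\mu$ is preserved by an orientation-reversing affine involution \cite[Theorem~1.5]{Martinez2026}. Centrally symmetric convex bodies are covered by neither theorem. Also, the counterexample depends on the target, which led to the following question.

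\begin{problem}[{\cite[Problem~8.3]{Martinez2026}}]\label{q:targets}
Describe the possible sets $T(\mu)$, both for measures and for convex bodies.
\end{problem}

\subsection{Our results}
We begin by strengthening the negative theorem. A \emph{radial model} is a rotation-invariant probability density $\rho_0$ that is continuous and positive on a disk $B=\{|x|<R\}$, where $0<R\le\infty$, vanishes outside $B$, and has a tail function
\[
 P_0(h)=\int_{x_1\ge h}\rho_0(x)\dd x
\]
of class $C^\infty$ on $(0,R)$. Examples are the standard Gaussian and the uniform density on a disk. A set $Z\subset I$ is \emph{$\delta$-dense} in $I$ if each point of $I$ is within distance $\delta$ of $Z$.

\begin{theorem}\label{thm:negative}
Let $\rho_0$ be a radial model and $I\subset(0,1/4)$ a compact interval. There is a compact annulus $A\subset B$ such that, for all $k\in\mathbb N$ and $\eta>0$, the following holds with some $\delta>0$. For every finite set $Z\subset I$ that is $\delta$-dense in $I$, there is an even function $f\in C^\infty(\R^2)$, supported in $A$ and with $\|f\|_{C^k}<\eta$, such that $\rho_0+f$ is positive on $B$ and is the density of a probability measure $\mu$ with
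\[
 T(\mu)\cap I=Z.
\]
\end{theorem}

When $\rho_0$ is the Gaussian, $k\ge2$ and $\eta$ is small, $\rho_0+f$ is smooth and strongly log-concave. We therefore obtain all the properties of the examples in \cite{Martinez2026}, but now one measure fails at all except finitely many targets of $I$. For instance, it can be made to fail at every rational target of $I$.

A density assumption on $Z$ is unavoidable (Proposition~\ref{prop:dense}). In fact, failure at all interior targets is impossible for any measure.

\begin{theorem}\label{thm:some}
Every line-null probability measure on $\R^2$ has an admissible target in the open interval $(0,1/4)$.
\end{theorem}

Theorem~\ref{thm:negative} gives centrally symmetric counterexamples whose densities are almost constant on a disk. Our main positive result says that there are none among densities that are exactly constant on a convex body.

\begin{theorem}\label{thm:central}
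Gr\"unbaum's conjecture holds for every centrally symmetric convex body $K\subset\R^2$. More generally, if $K=-K$ and $\dd\mu=g(|x|)\mathbf 1_K(x)\dd x$ is a probability measure with $g\ge0$ continuous, then $T(\mu)=[0,1/4]$.
\end{theorem}

The proof is a short maximum principle. We choose the direction at which the accumulated mass of the sectors of $K$ most exceeds that of a disk. In this direction every cap is unbalanced in the same sense (Proposition~\ref{prop:max}).

Together, the two theorems determine exactly how much concavity a centrally symmetric measure needs. Recall that $\mu$ is \emph{$s$-concave} if
\[
 \mu\bigl(\lambda E+(1-\lambda)F\bigr)\ge\bigl(\lambda\mu(E)^s+(1-\lambda)\mu(F)^s\bigr)^{1/s}
\]
for $0<\lambda<1$ and all compact sets $E,F$ of positive mass. The limiting case $s=0$ is log-concavity, and the condition becomes stronger as $s$ increases. For line-null measures in the plane the largest possible value is $s=1/2$ \cite{Borell1975}.

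\begin{corollary}\label{cor:borell}
Fix $0<t<1/4$ and $s\le1/2$. The target $t$ is admissible for all centrally symmetric, $s$-concave, line-null probability measures on $\R^2$ if and only if $s=1/2$.
\end{corollary}

We do not settle Problem~\ref{q:grunbaum} for bodies without symmetry. For those we prove the following. Part~(i) lowers the constant $\sqrt{37}$ of \cite{ArochaEtAl2010}, and part~(ii) is deduced from Theorem~\ref{thm:central}.

\begin{theorem}\label{thm:general}
Let $K\subset\R^2$ be a convex body of minimum width $w$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\area K\ge2w^2$, and in particular if $\diam K\ge4w$, then $T(K)=[0,1/4]$.
\item In all cases there is $t_0=t_0(K)>0$ with $[0,t_0]\cup[1/4-t_0,1/4]\subset T(K)$.
\end{enumerate}
\end{theorem}

\subsection{Organization}
Section~\ref{sec:notation} introduces the defect of a cap and lists its symmetries. Section~\ref{sec:some} gives the restrictions that every target set must satisfy, and Section~\ref{sec:negative} constructs the measures of Theorem~\ref{thm:negative}. The maximum principle is proved in Section~\ref{sec:central}, and Section~\ref{sec:convex} treats general convex bodies. Section~\ref{sec:discussion} explains where the method stops and poses some questions. Appendix~\ref{app:correction} contains a functional-analytic lemma needed for the construction.

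\section{Notation and background conventions}\label{sec:notation}

Put $u_\theta=(\cos\theta,\sin\theta)$ and
\[
 X_\theta(x)=\langle x,u_\theta\rangle,\qquad Y_\theta(x)=\langle x,u_{\theta+\pi/2}\rangle,
\]
so that $\partial_\theta Y_\theta=-X_\theta$. We identify $S^1$ with $\R/2\pi\mathbb Z$ and write $(r,\varphi)$ for polar coordinates.

Let $\mu$ be line-null, and let $m(\theta)$ be the smallest median of $Y_\theta$. Thus $\{Y_\theta=m(\theta)\}$ is a halving line. The \emph{mass} and the \emph{defect} of the cap $\{X_\theta\ge h\}$ are
\[
 P(\theta,h)=\mu\{X_\theta\ge h\},\qquad
 D(\theta,h)=\int_{X_\theta\ge h}\sgn\bigl(Y_\theta-m(\theta)\bigr)\dd\mu .
\]
For $0<p<1$ we set $\Delta_p(\theta)=D(\theta,h)$, where $h$ is any solution of $P(\theta,h)=p$. Up to normalization and a rotation of $\theta$, this is the orthogonality defect of \cite{Martinez2026}.

Two medians of $Y_\theta$ bound a strip of mass zero, and so do two choices of $h$. Hence these choices affect neither $D$ nor $\Delta_p$. All medians lie in $[-M,M]$, where $M$ is the radius of a centered disk of mass greater than $1/2$. By dominated convergence, if $\theta_k\to\theta$ then every limit point of $m(\theta_k)$ is a median of $Y_\theta$. The same reasoning applies to the thresholds $h$. It follows that $P$ and $D$ are continuous in $(\theta,h)$, and that $\Delta_p(\theta)$ is continuous in $(\theta,p)$.

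In a partition with target $t$, one line halves $\mu$ and the other cuts off a cap of mass $2t$ that is bisected by the first. Therefore, for $0<t\le1/4$,
\begin{equation}\label{eq:criterion}
 t\in T(\mu)\quad\Longleftrightarrow\quad \Delta_{2t}(\theta)=0\text{ for some }\theta .
\end{equation}
Relabeling the four regions gives
\begin{equation}\label{eq:relabel}
 \Delta_{1-p}(\theta+\pi)=\Delta_p(\theta),\qquad
 \Delta_{1/2}(\theta+\pi/2)=-\Delta_{1/2}(\theta).
\end{equation}
The second identity shows that $1/4\in T(\mu)$. Finally, reflecting $\mu$ in the horizontal axis replaces $D(\theta,h)$ by $-D(-\theta,h)$ and $\Delta_p(\theta)$ by $-\Delta_p(-\theta)$, and leaves $T(\mu)$ unchanged.

\section{One measure cannot fail at every target}\label{sec:some}

For fixed $x$, reflecting $\theta$ about the polar angle of $x$ preserves $X_\theta(x)$ and changes the sign of $Y_\theta(x)$. Hence, for every locally bounded Borel function $c$,
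\begin{equation}\label{eq:odd}
 \int_0^{2\pi}\sgn\bigl(Y_\theta(x)\bigr)\,c\bigl(X_\theta(x)\bigr)\dd\theta=0 .
\end{equation}
This cancellation is used in \cite[Proposition~3.1]{Martinez2026} to study first-order perturbations. It also gives exact restrictions on $T(\mu)$.

\begin{proposition}\label{prop:dense}
Let $\rho_0$ be a radial model, and let $\mu$ have density $\rho_0+f$ with $f$ even. Then every $t\in(0,1/4)$ is within distance $\|f\|_{L^1}/4$ of $T(\mu)$.
\end{proposition}

\begin{proof}
Choose $h>0$ with $P_0(h)=2t$. Since $0$ is a median in every direction, \eqref{eq:odd} gives $\int_0^{2\pi}D(\theta,h)\dd\theta=0$. So $D(\theta,h)=0$ for some $\theta$, and then $P(\theta,h)/2\in T(\mu)$. As $\int f=0$, we have $|P(\theta,h)-2t|\le\|f\|_{L^1}/2$.
\end{proof}

Without central symmetry the halving lines need not pass through a common point. We compensate by integrating over $h$ as well.

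\begin{proof}[Proof of Theorem~\ref{thm:some}]
Suppose that no interior target is admissible. Then $\Delta_p(\theta)$ has no zero on the connected set $S^1\times(0,1/2)$, and after a reflection we may assume that it is positive there. By \eqref{eq:relabel} and continuity, $D\ge0$ wherever $0<P<1$. Also $D=0$ wherever $P\in\{0,1\}$. Thus $D$ is continuous, nonnegative and not identically zero, so
\[
 E(L)=\int_0^{2\pi}\!\int_{-L}^{L}D(\theta,h)\dd h\dd\theta
\]
increases to a positive limit as $L\to\infty$. We show that the limit is at most zero.

Let $c_L(s)=\max(-L,\min(s,L))$, so that $\int_{-L}^L\mathbf 1_{s\ge h}\dd h=c_L(s)+L$. Using the median property and then \eqref{eq:odd}, we get
\[
 E(L)=\int_0^{2\pi}\!\int\bigl[\sgn(Y_\theta-m(\theta))-\sgn Y_\theta\bigr]c_L(X_\theta)\dd\mu\dd\theta .
\]
The integrand is bounded in absolute value by $W=2|X_\theta|\mathbf 1_{|Y_\theta|\le M}$. Since $|X_\theta|=|\partial_\theta Y_\theta|$ and $Y_\theta(x)$ is monotone on each of two half-periods, $\int_0^{2\pi}W\dd\theta\le8M$ for every $x$. Hence $W$ is integrable, with no moment assumption on $\mu$, and
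\[
 \lim_{L\to\infty}E(L)=\int_0^{2\pi}\!\int\bigl[\sgn(Y_\theta-m(\theta))-\sgn Y_\theta\bigr]X_\theta\dd\mu\dd\theta .
\]

Put $\theta_j=2\pi j/k$, and let $m_k$ be the step function equal to $m(\theta_j)$ on $[\theta_j,\theta_{j+1})$. For fixed $\theta$, all limit points of $m_k(\theta)$ are medians of $Y_\theta$. So $\sgn(Y_\theta-m_k(\theta))\to\sgn(Y_\theta-m(\theta))$ $\mu$-almost everywhere. Dominated convergence with the same $W$, followed by Fubini's theorem and \eqref{eq:odd}, gives
\[
 \lim_{L\to\infty}E(L)=\lim_{k\to\infty}\int\Bigl(\int_0^{2\pi}\sgn\bigl(Y_\theta-m_k(\theta)\bigr)X_\theta\dd\theta\Bigr)\dd\mu .
\]
On $[\theta_j,\theta_{j+1})$ the inner integrand equals $-\partial_\theta|Y_\theta-m(\theta_j)|$. After a cyclic shift of the index, the inner integral is therefore
\[
 \sum_{j=1}^{k}\Bigl(|Y_{\theta_j}-m(\theta_j)|-|Y_{\theta_j}-m(\theta_{j-1})|\Bigr).
\]
Each summand is bounded. Its $\mu$-integral is at most zero, because a median of $Y$ minimizes $c\mapsto\int(|Y-c|-|Y|)\dd\mu$. This is the desired contradiction.
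\end{proof}

\section{The negative result: prescribing the admissible targets}\label{sec:negative}

As in \cite{Soberon2026,Martinez2026}, we perturb a radial density. From \cite{Martinez2026} we also take the idea of a perturbation that moves the caps while staying invisible to the defect. There it is invisible at one threshold. Ours is invisible on a whole interval of thresholds, and this allows a second perturbation to prescribe the zero set of the defect.

Fix $\rho_0$ and $I$. Since $\rho_0$ is continuous and positive on $B$, we have $P_0'<0$ on $(0,R)$. Choose
\[
 0<r_0<h_1<h_2<r_1<r_2<R
 \qquad\text{with}\qquad 2I\subset\bigl(P_0(h_2),P_0(h_1)\bigr),
\]
and put $J=[h_1,h_2]$ and $A=\{r_0\le|x|\le r_2\}$. Let $\cE$ be the Fr\'echet space of smooth even real functions that are supported in $A$ and have mean zero on each circle centered at the origin. For $f\in\cE$ and $(\theta,h)\in S^1\times J$ define
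\[
 \cP f(\theta,h)=\int_{X_\theta\ge h}f\dd x,\qquad
 \cD f(\theta,h)=\int_{X_\theta\ge h}\sgn(Y_\theta)f\dd x .
\]
Writing $x=(h+s)u_\theta+yu_{\theta+\pi/2}$ shows that $\cP$ and $\cD$ are continuous linear maps $\cE\to C^\infty(S^1\times J)$. Their values are $\pi$-periodic in $\theta$. If $\rho_0+f\ge0$, then $\rho_0+f$ is an even probability density, and its cap mass and defect on $S^1\times J$ are
\begin{equation}\label{eq:linear}
 P=P_0+\cP f,\qquad D=\cD f .
\end{equation}

We separate angular frequencies, as in Cormack's treatment of the Radon transform \cite{Cormack1963}. The cap $\{X_\theta\ge h\}$ meets the circle of radius $r>h$ in the arc $|\varphi-\theta|\le\beta$, where $\beta=\arccos(h/r)$. Thus for $f=F(r)e^{in\varphi}$, with $n>0$ even,
\begin{equation}\label{eq:modes}
 \cP f=\frac2n\,e^{in\theta}S_nF(h),\qquad \cD f=\frac{2i}n\,e^{in\theta}C_nF(h),
\end{equation}
where
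\[
 S_nF(h)=\int_h^\infty F(r)\sin(n\beta)\,r\dd r,\qquad
 C_nF(h)=\int_h^\infty F(r)\bigl(1-\cos n\beta\bigr)\,r\dd r .
\]

\begin{lemma}[An invisible perturbation]\label{lem:hidden}
There is $f_1\in\cE$ such that $\cD f_1=0$ and $\cP f_1=b(h)\cos2\theta$ on $S^1\times J$, where $b$ has no zero on $J$.
\end{lemma}

\begin{proof}
Take a smooth nonzero function $\psi\ge0$ with compact support in $(r_2^{-2},r_1^{-2})$. Put $F(r)=r^{-4}\psi''(r^{-2})$ and $f_1=F(r)\cos2\varphi$. With $s=r^{-2}$ we have $1-\cos2\beta=2(1-h^2s)$ and $\sin2\beta=2h\sqrt{s-h^2s^2}$. Changing variables and integrating by parts twice gives, for $h\in J$,
\[
 C_2F(h)=\int\psi''(s)(1-h^2s)\dd s=0,\qquad
 S_2F(h)=h\int\psi(s)\frac{\dd^2}{\dd s^2}\sqrt{s-h^2s^2}\dd s<0 .
\]
The sign holds because the graph of $\sqrt{s-h^2s^2}$ is the upper half of an ellipse. By \eqref{eq:modes}, we can take $b=S_2F$.
\end{proof}

The next lemma goes in the opposite direction. It prescribes the defect while barely moving the caps.

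\begin{lemma}[Approximating a defect]\label{lem:density}
Let $d\in C^\infty(S^1\times J)$ be real and $\pi$-periodic in $\theta$, with $\int_0^{2\pi}d(\theta,h)\dd\theta=0$ for all $h\in J$. There are $g_j\in\cE$ such that $\cP g_j\to0$ and $\cD g_j\to d$ in $C^\infty(S^1\times J)$.
\end{lemma}

\begin{proof}
The Fourier series of $d$ in $\theta$ converges in $C^\infty$ and contains only nonzero even frequencies. By \eqref{eq:modes}, it suffices to prove that for each even $n>0$ the pairs $(S_nF,C_nF)$, with $F\in C_c^\infty((r_0,r_2))$, are dense in $C^\infty(J)^2$. We use the Hahn--Banach theorem. Let $\ell_1,\ell_2$ be continuous linear functionals on $C^\infty(J)$ with
\[
 \ell_1(S_nF)+\ell_2(C_nF)=0\qquad\text{for all such }F.
\]
We must show that $\ell_1=\ell_2=0$.

Taking $F$ supported in $(r_1,r_2)$ and writing $z=1/r$ gives
\begin{equation}\label{eq:analytic}
 \ell_1\bigl(\sin(n\arccos(hz))\bigr)+\ell_2\bigl(1-\cos(n\arccos(hz))\bigr)=0
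\end{equation}
for $1/r_2<z<1/r_1$, where the functionals act in the variable $h$. Both terms are analytic for $|z|<1/h_2$, so \eqref{eq:analytic} holds throughout that range. Because $n$ is even, the first term is odd in $z$ and the second is even. Hence each vanishes separately.

The function $y(w)=\sin(n\arccos w)$ solves $(1-w^2)y''-wy'+n^2y=0$. Its Taylor coefficients at zero therefore satisfy
\[
 c_1=\pm n,\qquad c_{l+2}=\frac{l^2-n^2}{(l+1)(l+2)}\,c_l ,
\]
and so $c_l\ne0$ for every odd $l$. Consequently $\ell_1(h^l)=0$ for every odd $l$. Odd polynomials are dense in $C^\infty(J)$, since each smooth function on $J\subset(0,\infty)$ has a smooth odd extension. Thus $\ell_1=0$.

It remains to check that $C_n$ maps $C_c^\infty((r_0,r_2))$ onto $C^\infty(J)$. Its kernel is $\kappa(h,r)=r(1-T_n(h/r))$, where $T_n$ is the Chebyshev polynomial. We have $\kappa(h,h)=0$ and $\kappa_h(h,h)=-n^2$. Given $e\in C^\infty(J)$, extend it to an element of $C_c^\infty((r_0,r_2))$ and consider
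\[
 n^2F(h)+\int_h^{r_2}\kappa_{hh}(h,r)F(r)\dd r=e''(h),\qquad r_0\le h\le r_2 .
\]
This Volterra equation of the second kind has a unique solution $F$, which is smooth and vanishes near $r_2$. Its left side is $(C_nF)''$. Since $C_nF$ and $e$ both vanish near $r_2$, they are equal. Finally, multiply $F$ by a smooth cutoff that vanishes near $r_0$ and equals $1$ on $[h_1,r_2]$. This does not change $C_nF$ on $J$. Hence $\ell_2=0$.
\end{proof}

Approximation alone would place $T(\mu)\cap I$ in a small neighborhood of $Z$. To obtain equality we remove the errors along finitely many curves. Let $\cF$ be the space of smooth $\pi$-periodic real functions of $\theta$. The following lemma is proved in Appendix~\ref{app:correction}.

\begin{lemma}[Exact correction]\label{lem:correction}
Let $q_1,\dots,q_N\in\cF$ take values in $J$, have pairwise disjoint graphs, and satisfy $q_i^2+(q_i')^2<r_1^2$. Define $\cA:\cE\to\cF^{2N}$ by
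\[
 \cA f(\theta)=\bigl(\cP f(\theta,q_i(\theta)),\ \cD f(\theta,q_i(\theta))\bigr)_{i=1}^N .
\]
If $g_j\in\cE$ and $\cA g_j\to0$, then there are $e_j\to0$ in $\cE$ with $\cA e_j=\cA g_j$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
\emph{Step 1: bending the level curves.}
Let $f_1$ and $b$ be given by Lemma~\ref{lem:hidden}, and put
\[
 P_1(\theta,h)=P_0(h)+\varepsilon b(h)\cos2\theta .
\]
Fix $\varepsilon>0$ so small that the following conditions hold:
\begin{itemize}
\item $\rho_0+\varepsilon f_1>0$ on $A$, and $\|\varepsilon f_1\|_{C^k}<\eta/2$;
\item $P_1(\theta,h_2)<\min 2I$ and $P_1(\theta,h_1)>\max2I$ for all $\theta$;
\item $\partial_hP_1<0$ and $h^2+(\partial_\theta P_1/\partial_hP_1)^2<r_1^2$ on $S^1\times J$.
\end{itemize}
Put $\omega=\varepsilon\min_J|b|>0$ and $\delta=\omega/4$. For each $h\in J$, the function $P_1(\cdot,h)$ takes every value in $[P_0(h)-\omega,P_0(h)+\omega]$.

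Now let $Z$ be a finite $\delta$-dense subset of $I$, and write $2Z=\{p_1,\dots,p_N\}$. The level set $\Gamma_i=\{P_1=p_i\}$ is the graph of a function $q_i\in\cF$. By the implicit function theorem, these functions satisfy the hypotheses of Lemma~\ref{lem:correction}.

\emph{Step 2: choosing the defect.}
Pick a finite set $Z'\subset[0,1]\setminus2I$ such that every point of $[0,1]$ is within $\omega/2$ of $2Z\cup Z'$, and let
\[
 \sigma(p)=\prod_{z\in2Z\cup Z'}(p-z).
\]
The roots of $\sigma$ are simple. By Step 1, the function $\theta\mapsto\sigma(P_1(\theta,h))$ therefore takes both signs for each $h\in J$. It follows that
\[
 \lambda\longmapsto\int_0^{2\pi}\sigma(P_1)\,e^{\lambda\sigma(P_1)}\dd\theta
\]
has positive derivative and tends to $\pm\infty$ as $\lambda\to\pm\infty$. Its unique zero $\lambda(h)$ depends smoothly on $h$. Thus
\[
 d=\sigma(P_1)\,e^{\lambda(h)\sigma(P_1)}
\]
satisfies the hypotheses of Lemma~\ref{lem:density}.

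Choose a compact interval $I'$ that contains $2I$ in its interior and is disjoint from $Z'$. Put
\[
 \Omega=\{(\theta,h)\in S^1\times J:P_1(\theta,h)\in I'\}.
\]
The zero set of $d$ in $\Omega$ is $\Gamma=\Gamma_1\cup\dots\cup\Gamma_N$, and $\partial_hd=\sigma'(p_i)\,\partial_hP_1\ne0$ on $\Gamma_i$.

\emph{Step 3: realizing its zero set.}
Take $g_j$ from Lemma~\ref{lem:density}. Since $d$ vanishes on $\Gamma$, we have $\cA g_j\to0$. Let $e_j$ be given by Lemma~\ref{lem:correction}. Then $\cP(g_j-e_j)$ and $\cD(g_j-e_j)$ vanish on $\Gamma$, and $\cD(g_j-e_j)\to d$ in $C^1$. In a fixed thin band around each $\Gamma_i$, the derivative $\partial_hd$ is bounded away from zero. On the rest of $\Omega$, so is $d$. Hence, for large $j$, the function $f_2=g_j-e_j$ satisfies
\begin{equation}\label{eq:zeroset}
 \cP f_2=0\ \text{ on }\Gamma,\qquad \{\cD f_2=0\}\cap\Omega=\Gamma .
\end{equation}

Put $f=\varepsilon f_1+\varepsilon'f_2$. For small $\varepsilon'>0$ we have $\|f\|_{C^k}<\eta$ and $\rho_0+f>0$ on $B$. By \eqref{eq:linear}, the resulting measure $\mu$ satisfies
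\[
 P=P_1+\varepsilon'\cP f_2,\qquad D=\varepsilon'\cD f_2\qquad\text{on }S^1\times J.
\]
Decrease $\varepsilon'$ so that $P(\theta,h_2)<\min2I$ and $P(\theta,h_1)>\max2I$ for all $\theta$, and so that $|P-P_1|$ is less than the distance from $2I$ to $\R\setminus I'$. Since $P$ is monotone in $h$, every $(\theta,h)\in S^1\times\R$ with $P(\theta,h)\in2I$ then lies in $\Omega$. By \eqref{eq:zeroset}, such a pair has $D=0$ only if it lies on some $\Gamma_i$. Conversely, on $\Gamma_i$ we have $D=0$ and $P=p_i$. Now \eqref{eq:criterion} gives $T(\mu)\cap I=Z$.
\end{proof}

For the Gaussian, $\nabla^2\log(\rho_0+f)$ equals $-\mathrm{Id}$ outside the fixed compact set $A$, and it is uniformly close to $-\mathrm{Id}$ on $A$ when $\|f\|_{C^2}$ is small. This justifies the strong log-concavity claimed in the introduction.

\section{The positive result: a maximum principle for symmetric bodies}\label{sec:central}

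Let $K=-K$ and $\mu$ be as in Theorem~\ref{thm:central}. Every line through the origin halves $\mu$, so we may use the median $0$ in all directions. Let $r_K(\varphi)=\max\{r:ru_\varphi\in K\}$ be the radial function of $K$, and put
\[
 \Lambda(r)=\int_0^r g(s)\,s\dd s,\qquad a(\varphi)=\Lambda(r_K(\varphi)),\qquad
 G(\theta)=\int_0^\theta\Bigl(a(\varphi)-\frac1{2\pi}\Bigr)\dd\varphi .
\]
The function $\Lambda$ is nondecreasing, and $a$ is the angular density of $\mu$. Since $\int_0^{2\pi}a=1$, the function $G$ is $2\pi$-periodic and of class $C^1$. Starting at an extremum of such a running total is a familiar device, used for instance in proofs of the cycle lemma \cite{DvoretzkyMotzkin1947}. Here it controls all caps in one direction simultaneously.

\begin{proposition}\label{prop:max}
Suppose that $G$ attains its maximum at $\theta_+$ and its minimum at $\theta_-$. Then
\[
 D(\theta_+,h)\le0\le D(\theta_-,h)\qquad\text{for every }h>0 .
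\]
\end{proposition}

\begin{proof}
Reflecting $K$ in the horizontal axis replaces $G(\theta)$ by $-G(-\theta)$ and $D(\theta,h)$ by $-D(-\theta,h)$. So it is enough to treat $\theta_+$, and after a rotation we may assume $\theta_+=0$. The relations $G'(0)=0$ and $G(\pm\beta)\le G(0)$ say that $a(0)=1/(2\pi)$ and
\begin{equation}\label{eq:sectors}
 \int_0^\beta a(\varphi)\dd\varphi\le\frac{\beta}{2\pi}\le\int_0^\beta a(-\varphi)\dd\varphi
 \qquad(\beta\ge0).
\end{equation}

Fix $h>0$, and let $A_\pm=\mu\{x_1\ge h,\ \pm x_2\ge0\}$. We need to prove $A_+\le A_-$. The ray of angle $\pm\varphi$ enters the cap at radius $h/\cos\varphi$, so
\begin{equation}\label{eq:halves}
 A_\pm=\int_0^{\pi/2}\bigl(a(\pm\varphi)-\Lambda(h/\cos\varphi)\bigr)_+\dd\varphi ,
\end{equation}
where $(\cdot)_+$ denotes the positive part.

If $K\cap\{x_1\ge h,\ x_2\ge0\}$ is empty, then $A_+=0$ and we are done. Otherwise, let $z$ be a point of this compact set with the largest polar angle $\beta\in[0,\pi/2)$. The integrand defining $A_+$ vanishes for $\varphi>\beta$. Put $c=r_K(0)$. By convexity, the segment from $(c,0)$ to $z$ lies in $K\cap\{x_1\ge\min(c,h)\}$. It meets every ray of angle $\varphi\in[0,\beta]$, and hence
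\begin{equation}\label{eq:segment}
 r_K(\varphi)\ge\frac{\min(c,h)}{\cos\varphi}\qquad(0\le\varphi\le\beta).
\end{equation}

Suppose first that $h\le c$. By \eqref{eq:segment}, the positive part in the formula for $A_+$ can be dropped on $[0,\beta]$. Then \eqref{eq:sectors} and \eqref{eq:halves} give
\[
 A_+=\int_0^\beta\bigl(a(\varphi)-\Lambda(h/\cos\varphi)\bigr)\dd\varphi
 \le\int_0^\beta\bigl(a(-\varphi)-\Lambda(h/\cos\varphi)\bigr)\dd\varphi\le A_- .
\]
Suppose instead that $h>c$. By \eqref{eq:segment}, both $a(\varphi)$ and $\Lambda(h/\cos\varphi)$ are at least $\Lambda(c)=1/(2\pi)$ on $[0,\beta]$. Using \eqref{eq:sectors} again,
\[
 A_+\le\int_0^\beta\Bigl(a(\varphi)-\frac1{2\pi}\Bigr)\dd\varphi\le0\le A_- .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:central}]
Let $0<t<1/4$. A cap of mass $2t<1/2$ has a positive threshold, so Proposition~\ref{prop:max} gives $\Delta_{2t}(\theta_+)\le0\le\Delta_{2t}(\theta_-)$. By continuity $\Delta_{2t}$ has a zero, and \eqref{eq:criterion} applies. For normalized area, translate the center of $K$ to the origin and take $g$ constant.
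\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:borell}]
We use Borell's characterization \cite{Borell1975}, for planar probability measures not supported on a line. Such a measure is $1/2$-concave if and only if it is uniform on a convex body. For $0<s<1/2$, it is $s$-concave if and only if it has a density $\rho$ that is positive on an open convex set, zero elsewhere, and such that $\rho^\gamma$ is concave on that set, where $\gamma=s/(1-2s)$.

The case $s=1/2$ is thus Theorem~\ref{thm:central}. For $s<1/2$ we may assume $s>0$, since the classes are nested. Let $\rho_0=C(1-|x|^2/2)^{1/\gamma}$ on the unit disk, where $C$ is a normalizing constant. This is a radial model, because
\[
 P_0'(h)=-\sqrt{1-h^2}\int_{-1}^1\rho_0\bigl(h,y\sqrt{1-h^2}\bigr)\dd y
\]
is smooth on $(0,1)$. The Hessian of $\rho_0^\gamma$ is $-C^\gamma\mathrm{Id}$, so $(\rho_0+f)^\gamma$ is concave on the disk when $\|f\|_{C^2}$ is small. Apply Theorem~\ref{thm:negative} with $k=2$, an interval $I$ containing $t$ in its interior, and a set $Z$ that omits $t$.
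\end{proof}

\section{Convex-body consequences}\label{sec:convex}

In this section $\mu$ is normalized area on a convex body $K$.

\begin{corollary}\label{cor:involution}
If $K$ is preserved by an affine involution other than the identity, then $T(K)=[0,1/4]$.
\end{corollary}

\begin{proof}
Such an involution is either a point reflection or reverses orientation. The first case is Theorem~\ref{thm:central}, and the second is \cite[Theorem~1.5]{Martinez2026}.
\end{proof}

For elongated bodies we follow the general plan of \cite{ArochaEtAl2010} and exhibit two directions with opposite defects. We measure the defect by a pair of opposite regions.

\begin{proof}[Proof of Theorem~\ref{thm:general}\textup{(i)}]
Place $K$ in the strip $0\le x_2\le w$. Take $\theta=\pi/4$ and any $h$, and consider the opposite quadrants
\[
 Q=\{X_\theta\ge h,\ Y_\theta\ge m(\theta)\},\qquad Q'=\{X_\theta\le h,\ Y_\theta\le m(\theta)\}.
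\]
The first opens upward and the second downward. Each has mass at most $1/2$, and since $\mu\{Y_\theta\le m(\theta)\}=1/2$,
\[
 D(\theta,h)=\mu(Q)+\mu(Q')-\frac12 .
\]
If their common apex is outside the strip, one of them misses $K$, so $D(\theta,h)\le0$. If the apex has height $y\in[0,w]$, they meet the strip in triangles of total area $(w-y)^2+y^2\le w^2\le\frac12\area K$. Again $D(\theta,h)\le0$.

Thus $\Delta_p(\pi/4)\le0$ for all $p$. The same argument applied to the mirror image of $K$ gives $\Delta_p(-\pi/4)\ge0$, so $\Delta_p$ has a zero.

Finally, $K$ contains two possibly degenerate triangles on opposite sides of a diameter, with that diameter as common base and with heights adding up to at least $w$. So $\area K\ge\frac12w\diam K$, and $\diam K\ge4w$ implies $\area K\ge2w^2$.
\end{proof}

For part~(ii) we recall the classical fact that a halving line turns about the midpoint of its chord. The median $m(\theta)$ is now unique and satisfies $m(\theta+\pi)=-m(\theta)$. Where the line $\{Y_\theta=c\}$ meets the interior of $K$, the area of $K\cap\{Y_\theta\ge c\}$ is a $C^1$ function of $(\theta,c)$. Its partial derivatives are the integrals of $-X_\theta$ and of $-1$ along the chord. By implicit differentiation, $m$ is of class $C^1$ and
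\begin{equation}\label{eq:midpoint}
 X_\theta=-m'(\theta)\quad\text{at the midpoint of the chord }K\cap\{Y_\theta=m(\theta)\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}\textup{(ii)}]
Suppose that there are non-admissible targets $t_k\in(0,1/4)$ converging to $0$ or to $1/4$. After passing to a subsequence and reflecting $K$, we may assume
\begin{equation}\label{eq:positive}
 \Delta_{2t_k}(\theta)>0\qquad\text{for all $k$ and $\theta$}.
\end{equation}
We show that $K$ is centrally symmetric, which contradicts Theorem~\ref{thm:central}.

\emph{The case $t_k\to0$.}
Let $H(\theta)=\max_KX_\theta$, a Lipschitz function. Where $H$ is differentiable, the maximum is attained at a single point $z(\theta)$, and $Y_\theta(z(\theta))=H'(\theta)$; see \cite[Corollary~1.7.3]{Schneider2014}. The caps of mass $2t_k$ shrink to $z(\theta)$, so \eqref{eq:positive} forces $H'(\theta)\ge m(\theta)$ almost everywhere. Both sides have mean zero, and hence they agree almost everywhere. As $m$ is $C^1$, it follows that $H$ is $C^2$ and $H'=m$ everywhere.

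Consequently $H(\theta)+H(\theta+\pi)$ has derivative zero and equals a constant $2c$. Moreover, $z(\theta)$ and $z(\theta+\pi)$ both lie on the line $\{Y_\theta=m(\theta)\}$, so they are the endpoints of its chord. By \eqref{eq:midpoint},
\[
 -H''(\theta)=\frac{H(\theta)-H(\theta+\pi)}2=H(\theta)-c .
\]
Thus $H-c$ is a linear combination of $\cos\theta$ and $\sin\theta$, and $K$ is a disk.

\emph{The case $t_k\to1/4$.}
By continuity $\Delta_{1/2}\ge0$, and then \eqref{eq:relabel} gives $\Delta_{1/2}\equiv0$. Fix $\theta$, and let $h_0$ be the median of $X_\theta$. For $s$ near $h_0$, the chord $K\cap\{X_\theta=s\}$ is given by $y_-(s)\le Y_\theta\le y_+(s)$, where $y_-<y_+$ are continuous. Since $D(\theta,h_0)=0$,
\[
 D(\theta,h)=-\frac1{\area K}\int_{h_0}^hv(s)\dd s,\qquad
 v(s)=|y_+(s)-m(\theta)|-|y_-(s)-m(\theta)| .
\]
The thresholds of the caps of mass $2t_k$ approach $h_0$ from above, so \eqref{eq:positive} gives $v(h_0)\le0$. Replacing $\theta$ by $\theta+\pi$ keeps this chord and reverses the sign of $v(h_0)$. Hence $v(h_0)=0$. In other words, the midpoint of every halving chord lies on the perpendicular halving line.

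The halving line perpendicular to $\{Y_\theta=m(\theta)\}$ is $\{X_\theta=-m(\theta+\pi/2)\}$. So \eqref{eq:midpoint} becomes $m'(\theta)=m(\theta+\pi/2)$, and therefore $m''(\theta)=m(\theta+\pi)=-m(\theta)$. This means that $m(\theta)=Y_\theta(o)$ for a fixed point $o$. Then $-m'(\theta)=X_\theta(o)$, and by \eqref{eq:midpoint} every chord through $o$ has midpoint $o$. Thus $K$ is symmetric about $o$.
\end{proof}

\section{Discussion and further directions}\label{sec:discussion}

\subsection*{Where the maximum principle stops}
A first-order calculation, which is not used in any proof, indicates why Proposition~\ref{prop:max} depends on central symmetry. Consider a body with radial function $1+\varepsilon G_1'(\varphi)$, where $G_1$ is smooth and periodic. Let $2\alpha<\pi$ be the angle subtended by a cap of mass $p$ in the unit disk. The term of order $\varepsilon$ in $\Delta_p(\theta)$ is a positive multiple of
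\[
 G_1(\theta+\alpha)+G_1(\theta-\alpha)-2G_1(\theta)+(1-\cos\alpha)\bigl(G_1(\theta)-G_1(\theta+\pi)\bigr).
\]
For a centrally symmetric body the last term vanishes. What remains is a second difference, which is at most zero at a maximum of $G_1$. Without symmetry, the last term has the opposite sign at such a point. The whole expression vanishes for $G_1=\cos n\theta$ when $n$ is odd and $\cos n\alpha=\cos\alpha$, for example when $n=5$ and $\alpha=\pi/3$. Bodies close to these perturbed disks seem to be the delicate cases of Problem~\ref{q:grunbaum}.

\subsection*{Remaining questions}
By Corollary~\ref{cor:involution} and Theorem~\ref{thm:general}, a counterexample to Gr\"unbaum's conjecture can have no nontrivial affine involution, and its area must be less than twice its squared width. The one kind of symmetry not yet covered is the following.

\begin{problem}
Does Gr\"unbaum's conjecture hold for convex bodies invariant under a rotation of odd order at least three?
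\end{problem}

Theorems~\ref{thm:negative} and~\ref{thm:some} give a partial answer to Problem~\ref{q:targets}. They show that $T(\mu)$ can have arbitrarily small Lebesgue measure, but that it never reduces to $\{0,1/4\}$. Our construction does not control the targets outside $I$.

\begin{problem}
Is there a line-null probability measure whose set of admissible targets has empty interior? Can this set be finite?
\end{problem}

\appendix

\section{Exact correction along finitely many curves}\label{app:correction}

We prove Lemma~\ref{lem:correction}. It suffices to show that $\cA$ has closed range. Indeed, by the open mapping theorem for Fr\'echet spaces \cite[Chapter~2]{Rudin1991}, the map $\cA$ is then open onto its range, and null sequences in the range lift to null sequences. We construct a right inverse up to a smoothing error, using backprojection as in integral geometry.

\subsection*{Half-caps and their boundary lines}
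For an index $\nu=(i,\pm)$ put
\[
 \cM_\nu f(\theta)=\tfrac12(\cD f\pm\cP f)(\theta,q_i(\theta)).
\]
The map $\cM=(\cM_\nu)_\nu$ differs from $\cA$ by an automorphism of $\cF^{2N}$, so we may work with $\cM$. If $f$ is supported in $\{r_1\le r\le r_2\}$, then
\begin{equation}\label{eq:halfcap}
 \cM_\nu f(\theta)=\int_{r_1}^{r_2}\!\int_\theta^{\varphi_\nu(r,\theta)}f(r,\varphi)\dd\varphi\;r\dd r,
 \qquad \varphi_\nu(r,\theta)=\theta\pm\arccos\frac{q_i(\theta)}r ,
\end{equation}
where the inner integral is oriented. For $r_1\le r\le r_2$, the hypothesis on $q_i$ gives
\[
 \partial_\theta\varphi_\nu=1\mp\frac{q_i'}{\sqrt{r^2-q_i^2}}>0 .
\]
So $\theta\mapsto\varphi_\nu(r,\theta)$ is a diffeomorphism of $S^1$ that commutes with the shift by $\pi$. Let $\tau_\nu(r,\varphi)$ be its inverse. Then $\tau_\nu$ is a smooth submersion from the annulus $\{r_1\le r\le r_2\}$ to $S^1$. Its level curve $\{\tau_\nu=\theta\}$ is the part of the half-line $\{X_\theta=q_i(\theta),\ \pm Y_\theta>0\}$ inside the annulus.

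For $\nu\ne\nu'$, the level curves of $\tau_\nu$ and $\tau_{\nu'}$ through a given point lie on different lines. To see this, note that a line missing the origin has a unique representation $\{X_\theta=h\}$ with $h>0$. The pair $(\theta,h)$ determines $i$, because the graphs of the $q_i$ are disjoint, and the sign of $Y_\theta$ at the given point determines the choice of $\pm$. None of these lines is radial. Consequently
\begin{equation}\label{eq:transversal}
 \partial_r\bigl[\tau_{\nu'}(r,\varphi_\nu(r,\theta))\bigr]\ne0\quad(\nu'\ne\nu),
 \qquad \partial_r\tau_{\nu'}(r,\theta)\ne0\quad(\text{all }\nu').
\end{equation}

\subsection*{An approximate right inverse}
Choose $\chi\in C_c^\infty((r_1,r_2))$ with $\int\chi(r)\,r\dd r=1$. For $\psi=(\psi_\nu)_\nu\in\cF^{2N}$ define
\[
 \mathcal B\psi(r,\varphi)=\chi(r)\,\partial_\varphi\sum_{\nu'}\psi_{\nu'}\bigl(\tau_{\nu'}(r,\varphi)\bigr).
\]
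This function is smooth and even, and it has mean zero on each centered circle. So it belongs to $\cE$. Substituting into \eqref{eq:halfcap} gives $\cM\mathcal B=\mathrm{Id}+\cK$, where
\[
 (\cK\psi)_\nu(\theta)=\sum_{\nu'\ne\nu}\int\chi(r)\,\psi_{\nu'}\bigl(\tau_{\nu'}(r,\varphi_\nu(r,\theta))\bigr)\,r\dd r
 -\sum_{\nu'}\int\chi(r)\,\psi_{\nu'}\bigl(\tau_{\nu'}(r,\theta)\bigr)\,r\dd r .
\]
By \eqref{eq:transversal}, each term has the form $\int\xi(r,\theta)\,\psi_{\nu'}(\zeta(r,\theta))\dd r$, where $\xi$ and $\zeta$ are smooth, $\xi$ is compactly supported in $r$, and $\zeta_r\ne0$. We have
\[
 \partial_\theta(\psi_{\nu'}\circ\zeta)=\frac{\zeta_\theta}{\zeta_r}\,\partial_r(\psi_{\nu'}\circ\zeta).
\]
After an integration by parts, the $\theta$-derivative of such a term is therefore another term of the same form. Hence $\|\cK\psi\|_{C^l}\le C_l\|\psi\|_{C^0}$ for every $l$.

Let $\cF_0$ be the Banach space of continuous $\pi$-periodic functions. The estimate shows that $\cK$ extends to a compact operator on $\cF_0^{2N}$ with values in $\cF^{2N}$. So $(\mathrm{Id}+\cK)\cF_0^{2N}$ is closed and has finite codimension in $\cF_0^{2N}$ \cite[Chapter~4]{Rudin1991}. If $(\mathrm{Id}+\cK)\psi$ is smooth, then so is $\psi$. Therefore
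\[
 (\mathrm{Id}+\cK)\cF^{2N}=\cF^{2N}\cap(\mathrm{Id}+\cK)\cF_0^{2N}
\]
is closed and has finite codimension in $\cF^{2N}$. The range of $\cM$ contains this subspace. It is thus the sum of a closed subspace and a finite-dimensional one, and so it is closed. This proves Lemma~\ref{lem:correction}.\qed

\begin{thebibliography}{99}

\bibitem{ArochaEtAl2010}
J.~Arocha, J.~Jer\'onimo-Castro, L.~Montejano and E.~Rold\'an-Pensado,
\emph{On a conjecture of Gr\"unbaum concerning partitions of convex sets},
Period. Math. Hungar. \textbf{60} (2010), 41--47.

\bibitem{Barany2010}
I.~B\'ar\'any, \emph{Quadrupartitions}, in the chapter ``Open Problems'' of
\emph{Fete of Combinatorics and Computer Science}, Bolyai Soc. Math. Stud. \textbf{20}, Springer, 2010.

\bibitem{Blagojevic2013}
P.~V.~M.~Blagojevi\'c and A.~Dimitrijevi\'c Blagojevi\'c,
\emph{A problem related to B\'ar\'any--Gr\"unbaum conjecture}, Filomat \textbf{27} (2013), 109--113.

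\bibitem{Borell1975}
C.~Borell, \emph{Convex set functions in $d$-space}, Period. Math. Hungar. \textbf{6} (1975), 111--136.

\bibitem{Cormack1963}
A.~M.~Cormack, \emph{Representation of a function by its line integrals, with some radiological applications},
J. Appl. Phys. \textbf{34} (1963), 2722--2727.

\bibitem{DvoretzkyMotzkin1947}
A.~Dvoretzky and Th.~Motzkin, \emph{A problem of arrangements}, Duke Math. J. \textbf{14} (1947), 305--313.

\bibitem{Grunbaum1960}
B.~Gr\"unbaum, \emph{Partitions of mass-distributions and of convex bodies by hyperplanes},
Pacific J. Math. \textbf{10} (1960), 1257--1261.

\bibitem{Martinez2026}
L.~Mart\'inez-Sandoval, \emph{Counterexamples and symmetry for uneven orthogonal mass partitions in the plane},
arXiv:2609.16757 (2026).

\bibitem{Musin2026}
O.~R.~Musin, \emph{Borsuk--Ulam type theorem for the orthogonal group and orthogonal four-partitions},
arXiv:2609.09688 (2026).

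\bibitem{MusinSimplex2026}
O.~R.~Musin, \emph{The Bernoulli problem for orthogonal partitions of a simplex}, arXiv:2611.39014 (2026).

\bibitem{RoldanSoberon2022}
E.~Rold\'an-Pensado and P.~Sober\'on, \emph{A survey of mass partitions},
Bull. Amer. Math. Soc. \textbf{59} (2022), 227--267.

\bibitem{Rudin1991}
W.~Rudin, \emph{Functional Analysis}, 2nd ed., McGraw-Hill, 1991.

\bibitem{Schneider2014}
R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Soberon2026}
P.~Sober\'on, \emph{Four hyperplanes do not always equipartition a mass in $\R^4$}, arXiv:2608.23312 (2026).

\end{thebibliography}

\end{document}
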